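\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand\vp{\ensuremath{\mathsf{VP}}}
\newcommand\vpzero{\ensuremath{\mathsf{VP}^0}}

\begin{document}
\title{Arithmetic Circuits:\\ Reaching Depth Four by Counting Carries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koiran proved that an arithmetic circuit of size $t$ and formal degree $d$ can be
flattened to depth four in size $t^{O(\sqrt d\log d)}$, with explicit control of
the number of additions, the fan-in of the multiplications and the size of the
constants. Tavenas later lowered the size to $t^{O(\sqrt d)}$. Their proofs, and
the simplified proof of Chillara, Kumar, Saptharishi and Vinay, first convert the
circuit into a branching program or into a balanced circuit of logarithmic depth.

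We give a proof that needs no such conversion. It rests on a short induction over
the gates of the original circuit, which follows the quotient and the remainder of
the formal degree upon division by a fixed number. We recover every bound in
Koiran's theorem, and the size $t^{O(\sqrt d)}$ comes at no extra cost.
\end{abstract}

\section{Introduction}

Agrawal and Vinay~\cite{AV08} discovered that general arithmetic circuits admit a
nontrivial simulation by circuits of depth four, that is, by
$\sum\prod\sum\prod$ circuits. Koiran~\cite{Koi12} obtained a much smaller
simulation for circuits of polynomial size: a $\vp$ family of degree $d_n$ has
depth four formulas of size $n^{O(\sqrt{d_n}\log d_n)}$. He also showed that the
simulation can be carried out with small integer constants.
Tavenas~\cite{Tav15} then removed the factor $\log d_n$ from the exponent.

In this paper we derive these results from one decomposition,
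Proposition~\ref{products}: for $1\le k\le d$, a circuit of size $t$ and formal
degree $d$ computes
\begin{quote}
a sum of at most $t^{d/k-1}$ products of at most $d/k$ polynomials of degree less
than $2k$.
\end{quote}
Taking $k$ of order $\sqrt d$ and writing each factor as a sum of monomials gives
a depth four formula of size $t^{O(\sqrt d)}$. The decomposition is proved in about
a page, from the definition of a circuit. No outside result is used in any of our
proofs.

\subsection{Main Ideas and Comparison with Previous Work}

Here is the statement that we reprove, Theorem~3 of~\cite{Koi12}. The terminology
is recalled in Section~\ref{arith}, and logarithms are in base 2.

\begin{theorem}[Koiran]\label{koiran}
Let $C$ be a circuit with binary multiplications, of size $t$ and formal degree
$d$. Put $m=t^{\log 2d}$ and $s=\sqrt{3d}$. The polynomial computed by $C$ has:
\begin{itemize}
\item[(i)] a depth four circuit with at most $(m+1)^2+1$ addition gates and at
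most $2(m+1)^{s+2}$ multiplication gates;
\item[(ii)] a depth four formula with at most $(m+1)^s+1$ addition gates and at
most $2(m+1)^{2s}$ multiplication gates.
\end{itemize}
In both, the additions are unweighted, the multiplications have fan-in at most
$s+1$, and each input is an input of $C$ or a constant. When $C$ is constant-free
and its addition gates are ordinary additions or subtractions, the constants can
be taken to be integers in $[-2^t,2^t]$.
\end{theorem}

Koiran's proof is a chain of simulations. He merges consecutive additions, makes
the circuit weakly skew by a construction of Malod and Portier~\cite{MP08}, turns
the result into a branching program of small depth, and evaluates this program by
matrix powering. Tavenas instead homogenizes the circuit and balances it by the
method of Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR83,AJMV98}, so that each
argument of a product has at most half of its degree. He then cuts the balanced
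circuit at a degree threshold. The simplest earlier proof that we know is due to
Chillara, Kumar, Saptharishi and Vinay~\cite{CKSV16}. It replaces the analysis of
the cut by a short potential argument, but it still starts from the balancing
theorem. The statements in~\cite{Tav15,CKSV16} improve the size in
Theorem~\ref{koiran}; they do not include its precise bounds on fan-in and
constants.

As Tavenas points out, balancing is needed there because a single cut at degree
$k$ fails on a circuit such as $x_1(x_2(x_3\cdots))$: the upper part still has
degree about $d-k$. We leave the circuit unbalanced and cut it elsewhere. Divide
every formal degree by $k$. At a multiplication gate the quotients add and the
remainders add, unless the remainders overflow and there is a \emph{carry}.
Whatever the shape of a computation, it can make only $d/k$ carries on its way to
degree $d$. Between carries, the degrees of all small factors are recorded in the
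remainder, so their product is still of low degree. We therefore cut at the
carries. This takes the place of both homogenization and balancing.

Several ingredients have precedents. Expanding a gate in terms of the gates where
the degree crosses a threshold goes back to Hyafil~\cite{Hya79} and
to~\cite{VSBR83}, and the coefficients in Lemma~\ref{carry} are relatives of the
gate quotients of~\cite{VSBR83,AJMV98}. In parallel tree contraction, Gazit, Miller
and Teng~\cite{GMT88} split a single tree at the vertices whose subtree size,
divided by a parameter and rounded, exceeds that of every child. Our rule is close
to theirs, but compares a gate with the sum over its arguments. Recursing into the
smaller argument of a product to get a logarithmic bound is a standard device,
used for instance in~\cite{MP08}. The final expansion into monomials is common to
all the proofs since~\cite{AV08}. What we have not found in the literature is the
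induction of Lemma~\ref{carry}, with the remainder as a degree budget, and the
resulting direct passage to depth four.

\subsection{Organization of the paper}

Section~\ref{arith} fixes the model. Section~\ref{toproducts} proves the
decomposition, which is all that is needed for the size $t^{O(\sqrt d)}$. In
Section~\ref{todepth4} we bound the constants and check the numerical bounds of
Theorem~\ref{koiran}. Section~\ref{families} draws the consequences for $\vp$ and
$\vpzero$.

\section{Arithmetic Circuits}\label{arith}

We use the model of~\cite{Koi12}. Input gates carry variables or constants from a
field. Multiplication gates are binary. An addition gate computes a linear
combination $\sum a_iu_i$ of any number of arguments; the constants $a_i$ are its
\emph{weights}. It is \emph{unweighted} if all weights are 1. Ordinary additions
and subtractions are the gates $u+v$ and $u-v$. A circuit is \emph{constant-free}
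if its constants lie in $\{-1,0,1\}$. Its \emph{size} is the number of gates,
inputs included. In a depth four circuit, gates of both kinds may have any positive
fan-in. A \emph{formula} is a circuit whose graph is a tree.

The \emph{formal degree} $|g|$ of a gate $g$ is 1 for an input, $\max_i|u_i|$ for
$g=\sum a_iu_i$, and $|u|+|v|$ for $g=uv$. The formal degree of a circuit is that
of its output. We use the same letter for a gate and for its polynomial, so that
$\deg g\le|g|$.

In Sections~\ref{toproducts} and~\ref{todepth4} we fix a circuit $C$ of size $t$,
with output $f$ of formal degree $d$. We may assume that every gate leads to $f$,
and that $t\ge2$ since a single input gate needs no depth reduction. We regard the
input gates of $C$ as distinct variables, of which there are at most $t-1$. Their
labels are substituted back at the very end.

\section{From Circuits to Sums of Products}\label{toproducts}

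Fix a real number $k$ with $1\le k\le d$. For every gate $g$ write
\[
|g|=k\,\ell(g)+\rho(g),\qquad \ell(g)\in\mathbb N,\quad 0\le\rho(g)<k .
\]
We call $\ell(g)$ the \emph{level} of $g$. A gate is \emph{small} if its level is
0, and \emph{large} otherwise. The level of a list of gates is the sum of the
levels of its entries. Lists may be empty and may contain repetitions.

\begin{lemma}\label{carry}
Every large gate $g$ has an expansion
\begin{equation}\label{expansion}
g=\sum_T c_{g,T}\prod_{h\in T}h,\qquad \deg c_{g,T}\le k+\rho(g),
\end{equation}
where the $c_{g,T}$ are polynomials and $T$ ranges over the lists of large gates
that have level less than $\ell(g)$ and length at most $\log 2\ell(g)$.
\end{lemma}

\begin{proof}
We use induction on the gates in topological order. If $\ell(g)=1$, take the empty
list with coefficient $g$, which has degree at most $|g|=k+\rho(g)$. Suppose now
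that $\ell(g)\ge2$. Then $g$ is not an input, and lists of length 2 are allowed.

\emph{Addition.} Terms with the same list can be collected, so it suffices to put
each argument $u$ of $g$ in the form required for $g$. If $u$ is small, take the
empty list with coefficient $u$. If $1\le\ell(u)<\ell(g)$, take the list $(u)$ with
coefficient 1. If $\ell(u)=\ell(g)$, then $\rho(u)\le\rho(g)$ and we take the
expansion of $u$.

It remains to treat $g=uv$, where we may assume $\ell(u)\le\ell(v)$. Since
$2\le\ell(g)\le\ell(u)+\ell(v)+1$, the gate $v$ is large.

\emph{Multiplication with a carry:} $\ell(g)=\ell(u)+\ell(v)+1$. The product $uv$
already has the required form. Take the list $(v)$ with coefficient $u$ if $u$ is
small, and the list $(u,v)$ with coefficient 1 otherwise.

\emph{Multiplication without a carry:} $\ell(g)=\ell(u)+\ell(v)$ and
$\rho(g)=\rho(u)+\rho(v)$. If $u$ is small, multiply the coefficients in the
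expansion of $v$ by $u$. Their degrees become at most
$k+\rho(v)+\rho(u)=k+\rho(g)$. If $u$ is large, append $v$ to each list in the
expansion of $u$. The new lists have level less than $\ell(u)+\ell(v)=\ell(g)$ and
length at most $1+\log 2\ell(u)\le\log 2\ell(g)$, and the coefficients have degree
at most $k+\rho(u)\le k+\rho(g)$.
\end{proof}

We call the polynomials $c_{g,T}$ constructed in this proof \emph{blocks}. They
have degree less than $2k$. The gate $g$ never occurs in one of its own lists, so
we can encode $T$ by padding it with copies of $g$ to length
$\lfloor\log 2d\rfloor$. Hence there are at most $t\cdot t^{\log 2d}$ blocks.

\begin{proposition}\label{products}
Every large gate $g$ is a sum of at most $t^{\ell(g)-1}$ products of at most
$\ell(g)$ blocks. This applies to the output $f$, whose level is
$\lfloor d/k\rfloor$.
\end{proposition}

\begin{proof}
We use induction on the level. In~(\ref{expansion}), replace each $h$ by its sum
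of products and multiply out. A list $T$ yields products of at most
$1+\sum_{h\in T}\ell(h)\le\ell(g)$ blocks, and the total number of products is at
most
\[
\sum_T\ \prod_{h\in T}t^{\ell(h)-1}.
\]
This is the number of ways to choose a list $T=(h_1,\dots,h_j)$ and, for each $i$,
a word $w_i$ of length $\ell(h_i)-1$ over the alphabet of the $t$ gates. Encode
such a choice by the word $h_1w_1\cdots h_jw_j$, padded with copies of $g$ to length
$\ell(g)-1$. The code can be read back from left to right: each $h_i$ determines
the length of $w_i$, and a letter $g$ in the place of an $h_i$ marks the start of
the padding. So there are at most $t^{\ell(g)-1}$ choices.
\end{proof}

\begin{remark}
This section uses no subtraction or division, so it holds over any commutative
semiring. It also preserves homogeneity. If the arguments of each addition gate
have equal formal degrees, the construction makes $c_{g,T}$ zero or homogeneous of
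degree $|g|-\sum_{h\in T}|h|$ in the inputs.
\end{remark}

\section{From Sums of Products to Depth-4 Circuits}\label{todepth4}

For the last assertion of Theorem~\ref{koiran} we need to bound the coefficients
of the blocks. When the weights of $C$ are integers we work over $\mathbb Z$, and
we write $\|p\|$ for the largest absolute value of a coefficient of $p$. The
estimate~(\ref{growth}) below is essentially Lemma~5 of~\cite{Koi12}.

\begin{lemma}\label{height}
Suppose that the weights of each addition gate are integers whose absolute values
sum to at most $W$, where $W\ge2$. Then every product $p_1\cdots p_j$ obtained for
$f$ in Proposition~\ref{products} satisfies $\|p_1\|\cdots\|p_j\|<W^{td}$.
\end{lemma}

\begin{proof}
Replace the weights by their absolute values and the inputs by 1. Let $\bar g$ and
$\bar p$ be the nonnegative integers that now correspond to a gate $g$ and a block
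$p$. The choices in Section~\ref{toproducts} depend only on the graph of $C$, and
blocks are built from inputs and weights by sums and products. Therefore
$\|p\|\le\bar p$, and $\bar f$ is the sum of the products $\bar p_1\cdots\bar p_j$.
It remains to see that $\bar f<W^{td}$. In fact the $i$-th gate $g$ in a topological
order satisfies
\begin{equation}\label{growth}
\bar g\le W^{(i-1)|g|}.
\end{equation}
This is clear for an input. By induction, a product is at most $W^{(i-2)|g|}$ and a
sum is at most $W\cdot W^{(i-2)|g|}$.
\end{proof}

\begin{theorem}\label{main}
Theorem~\ref{koiran} holds. Moreover, the circuit and the formula can be taken of
size $t^{O(\sqrt d)}$, or of size $(td)^{O(\sqrt d)}$ if the bound $2^t$ on the
constants is required.
\end{theorem}

\begin{proof}
Let $r=\lceil s\rceil$, so that $2\le r\le 2d$. Apply Proposition~\ref{products}
with $k=r/2$, and put $q=\lfloor 2d/r\rfloor\le r$. Then $f$ is a sum of at most
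$t^{q-1}$ products of at most $q$ blocks. Discard the products that contain a zero
block (if none remains, $f=0$ and we are done). There are at most $tm$ blocks. Each
has degree at most $r-1$ in at most $t-1$ variables, so it is a sum of at most
$t^{r-1}$ terms, and a term is the product of a constant and at most $r-1$ inputs.
This is a depth four expression of size $t^{O(\sqrt d)}$ with multiplications of
fan-in at most $r$.

\medskip\noindent\emph{Small constants.}
Suppose that $C$ is constant-free, with ordinary additions and subtractions. By
Lemma~\ref{height} with $W=2$, every block $p$ in use has $1\le\|p\|<2^{td}$. Write
its coefficients in base $2^t$, giving each digit the sign of its coefficient:
\[
p=\sum_{e=0}^{d-1}2^{te}p^{(e)},\qquad \|p^{(e)}\|<2^t .
\]
Here $p^{(e)}\ne0$ implies $2^{te}\le\|p\|$. A product $p_1\cdots p_j$ thus becomes
a sum of at most $d^q$ nonzero products
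$2^{tE}p_1^{(e_1)}\cdots p_j^{(e_j)}$, where $E=e_1+\cdots+e_j<d$ by
Lemma~\ref{height}. Split $2^{tE}$ into at most $\lceil d/r\rceil$ factors, each a
product of at most $r$ copies of $2^t$, viewed as a sum with one term. All constants
now lie in $[-2^t,2^t]$, and the size is $(td)^{O(\sqrt d)}$. The upper
multiplications still have fan-in at most $r$, because
\[
q+\lceil d/r\rceil<3d/r+1\le r+1 .
\]

\medskip\noindent\emph{Counting the gates.}
With or without the previous step, $f$ is a sum of $N\le t^{q-1}d^q$ products of at
most $r\le s+1$ factors. The factors come from a set of $A\le dtm+r$ sums, each with
at most $t^{r-1}\le m^s$ terms. We have $m=t\cdot t^{\log d}\ge td\ge 2d$, as well as
$r\le\sqrt{8d}\le2\sqrt m$ and $q\le 2s/3\le s-1/2$. Hence
\[
A\le m^2+m,\qquad rN\le 2\sqrt m\cdot m^q/t\le m^s .
\]
Computing each of the $A$ sums once gives a circuit with $A+1\le(m+1)^2$ additions
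and at most $N+Am^s\le(m+1)^{s+2}$ multiplications. Recomputing each sum at every
use gives a formula with at most $rN+1\le m^s+1$ additions and at most
$N+rNm^s\le2m^{2s}$ multiplications.
\end{proof}

\section{Depth Reduction for $\vp$ and $\vpzero$}\label{families}

A family $(f_n)$ is in $\vp$ if its degree and its circuit size are polynomially
bounded in $n$. It is in $\vpzero$ if it has constant-free circuits of polynomial
size and polynomial formal degree. In both definitions we take the additions to be
ordinary.

The next statement contains Theorems~5 and~6 of~\cite{Koi12}, with the exponent
of~\cite{Tav15}. The only remaining task is to bring the formal degree down to the
actual degree. We do this as in~\cite{Koi12}, which follows Malod~\cite{Mal03}.

\begin{theorem}
A $\vp$ family $(f_n)$ of degree $d_n\ge2$ has depth four formulas of size
$n^{O(\sqrt{d_n})}$, and depth four circuits of that size with $n^{O(\log d_n)}$
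addition gates. The multiplications have fan-in at most $\sqrt{3d_n}+1$. For a
$\vpzero$ family, the constants can be taken to be integers of polynomial bit size.
\end{theorem}

\begin{proof}
Take a circuit of polynomial size for $f_n$, and set to 0 any variable on which
$f_n$ does not depend. Let $g_i$ be the homogeneous component of degree $i$ of a
gate $g$, with respect to the variables of $f_n$. We build a new circuit with a gate
for each $g_i$ with $1\le i\le d_n$. If $g$ is an input, $g_i$ is a variable or 0.
If $g=u+v$, then $g_i=u_i+v_i$. If $g=uv$, then
\[
g_i=u_0v_i+v_0u_i+\sum_{0<j<i}u_jv_{i-j},
\]
where the scalars $u_0$ and $v_0$ serve as weights. By induction $|g_i|\le i$. A
last addition gate sums the components of the output, with the constant term as the
weight of an input 1. The new circuit computes $f_n$, and it has polynomial size and
formal degree $d_n$. Apply the construction of Theorem~\ref{main} to it, without the
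step on small constants.

For a $\vpzero$ family, start from a constant-free circuit of polynomial size and
formal degree. Its constant terms $g_0$ are integers of absolute value at most
$\bar g$, so they have polynomial bit size by~(\ref{growth}). Lemma~\ref{height}
then applies to the new circuit with $\log W$ polynomial in $n$. It shows that the
coefficients of all the blocks in use have polynomial bit size.
\end{proof}

\end{document}
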